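\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\q}{\mathrm q}
\newcommand{\cl}{\mathrm c}
\newcommand{\mm}{\mathsf m}
\newcommand{\pp}{\mathsf p}
\newcommand{\EE}{\mathsf E}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Quantum correction for a polaron in a strong magnetic field]{The quantum correction to the energy of a polaron in a strong magnetic field}
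\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground state energy of the Fr\"ohlich polaron in a homogeneous magnetic field $B$ up to an error that vanishes as $B\to\infty$. The expansion has seven terms, of which two were known. The difference between the Fr\"ohlich and the Pekar energy converges to an explicit constant that does not depend on the coupling strength. This constant is the zero-point energy of the one-dimensional polaron plus a contribution from phonons that move the electron across the field lines.
\end{abstract}

\maketitle

\section{Introduction and main results}

Once a quantum system is known to obey an effective classical equation in some limit, one would like to know at which order this description fails, and by how much. We answer this question for the ground state energy of a polaron, that is, of an electron coupled to the optical phonons of a polar crystal, in a strong magnetic field.

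We use the units of Frank and Geisinger \cite{FG}. Let $A(x)=\frac B2(-x_2,x_1,0)$ and $h_B=(-i\nabla+A)^2$. In the \emph{Fr\"ohlich model} the phonons are quantized, and the Hamiltonian is
\begin{equation}\label{eq:ham}
\mathfrak h=h_B+\frac{\sqrt\alpha}{2\pi}\int_{\R^3}\Big(\frac{a_k}{|k|}e^{ik\cdot x}+\frac{a_k^*}{|k|}e^{-ik\cdot x}\Big)dk+\N,\qquad \N=\int_{\R^3}a_k^*a_k\,dk .
\end{equation}
It is defined as a quadratic form in $L^2(\R^3)\otimes\mathcal F$, where $\mathcal F$ is the bosonic Fock space over $L^2(\R^3)$, and we put $E_B^\q=\inf\spec\mathfrak h$. In the \emph{Pekar model} the phonons are classical, and the energy is
$$
E_B^\cl=\inf_{\|\phi\|=1}\Big\{(\phi,h_B\phi)-\frac\alpha2\iint\frac{|\phi(x)|^2|\phi(x')|^2}{|x-x'|}\,dx\,dx'\Big\}.
$$
Equivalently, $E_B^\cl$ is the infimum of $\mathfrak h$ over product states $\phi\otimes\Phi$. It was proved in \cite{FG} that, for fixed $\alpha>0$ and $B\to\infty$,
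\begin{equation}\label{eq:FG}
\begin{split}
E_B^\q&=B-\tfrac{\alpha^2}{48}(\ln B)^2+O\big((\ln B)^{3/2}\big),\\
E_B^\cl&=B-\tfrac{\alpha^2}{48}(\ln B)^2+\tfrac{\alpha^2}{12}\ln B\,\ln\ln B+O(\ln B).
\end{split}
\end{equation}

We shall compute both energies up to $o(1)$. The natural large parameter is the solution $\lambda>0$ of
\begin{equation}\label{eq:lambda}
\frac{4\lambda}{\alpha}+2\ln\lambda=\ln B+\nu,\qquad \nu=\gamma_{\rm E}+2\ln\pi-3-2\frac{\zeta_{\rm R}'(2)}{\zeta_{\rm R}(2)}\approx1.0066,
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant and $\zeta_{\rm R}$ is Riemann's zeta function. Three further numbers appear, none of which depends on $\alpha$. On the real line let $\pp=-i\partial_y$ and
$$
f_0=\frac1{\sqrt2\cosh y},\qquad\rho_0=f_0^2,\qquad h=\pp^2+1-4\rho_0,\qquad K=8f_0\,h^{-1}Q_1\,f_0,
$$
where $Q_1$ projects onto the orthogonal complement of $\ker h=\C f_0$. Let
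$$
\Lambda(p)=\ln p^2+\nu+\gamma_{\rm E},\qquad\omega=\Lambda(\pp)\rho_0,\qquad \theta_m=\sum_{j=1}^m\frac{1-2^{-j}}j,\qquad\kappa_m=\frac1{m2^m\theta_m},
$$
so that $\kappa_1=1$, $\kappa_2=\frac17$, $\kappa_3=\frac1{28}$. We will see that $K$ is trace class, that $0\le K\le1$, and that $1-K$ is invertible on even functions, such as $\omega$. We set
$$
e_{\rm cl}=-\frac18\Big(\omega,\frac K{1-K}\,\omega\Big),\qquad e_\parallel=\frac12\Tr\big(\sqrt{1-K}-1\big),\qquad e_\perp=\sum_{m\ge1}\big(\sqrt{1-\kappa_m}-1\big).
$$
Numerically, $e_\perp\approx-1.101$.

\begin{theorem}[Fr\"ohlich model]\label{thm:q}
For every fixed $\alpha>0$,
$$
E_B^\q=B-\frac{\lambda^2}3+\alpha^2e_{\rm cl}+e_\parallel+e_\perp+O\big((\ln B)^{-1/6}\big)\quad\text{as}\quad B\to\infty .
$$
\end{theorem}

The constants $e_\parallel$ and $e_\perp$ are absent when the field is classical.

\begin{theorem}[Pekar model]\label{thm:c}
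For every fixed $\alpha>0$,
$$
E_B^\cl=B-\frac{\lambda^2}3+\alpha^2e_{\rm cl}+O\big((\ln B)^{-1}\big)\quad\text{as}\quad B\to\infty .
$$
In particular, $E_B^\q-E_B^\cl\to e_\parallel+e_\perp<0$.
\end{theorem}

\begin{remark}
Put $d=\nu+\ln(16/\alpha^2)$. Iterating \eqref{eq:lambda}, one obtains from Theorem \ref{thm:q} the seven-term expansion
\begin{align*}
E_B^\q={}&B-\frac{\alpha^2}{48}(\ln B)^2+\frac{\alpha^2}{12}\ln B\,\ln\ln B-\frac{\alpha^2d}{24}\ln B-\frac{\alpha^2}{12}(\ln\ln B)^2\\
&+\frac{\alpha^2(d-2)}{12}\ln\ln B+\Big(\frac{\alpha^2d(4-d)}{48}+\alpha^2e_{\rm cl}+e_\parallel+e_\perp\Big)+O\big((\ln B)^{-1/6}\big).
\end{align*}
\end{remark}

The leading logarithm in \eqref{eq:FG} was predicted by Kochetov, Leschke and Smondyrev \cite{KLS}. Ghanta \cite{Gh} extended the two-term asymptotics of $E_B^\q$, with the same error $O((\ln B)^{3/2})$, to a polaron bound to a Coulomb center. He conjectured that the first six terms are classical and have the form found for hydrogen by Avron, Herbst and Simon \cite{AHS}, and that a quantum correction of order one enters the seventh. Our theorems prove this for the translation-invariant polaron and identify the correction. We do not treat the Coulomb center, and we do not expect the exponent $1/6$ to be optimal. For recent work on classical ground states that are strongly confined in two directions, see \cite{WZ}.

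Without a magnetic field, the quantum correction in the limit $\alpha\to\infty$ was established by Frank and Seiringer \cite{FS} in bounded domains, by Feliciangeli and Seiringer \cite{FeS} on the torus, and by Brooks and Seiringer \cite{BS} in $\R^3$; see \cite{MMS} for the upper bound in $\R^3$. These results do not cover our regime.

Here is the picture behind the theorems. The electron sits in a Gaussian state of the lowest Landau level, and its profile along the field is $f_0$, on the length scale $\lambda^{-1}$. Changing this profile costs an energy of order $\lambda^2$, and the phonon fluctuations that cause such changes have size $\lambda$. Second order perturbation theory therefore lowers the phonon frequencies by an amount of order one. This produces $e_\parallel$, the zero-point energy of the one-dimensional polaron of Gross \cite{Gr}. The electron can also be moved to the $m$-th angular momentum state of the lowest Landau level. This costs only $\alpha\lambda\theta_m/3$, while the relevant fluctuations have size $\sqrt\lambda$, so the effect is again of order one. For each $m\geq1$ two phonon modes acquire the frequency $\sqrt{1-\kappa_m}$, and this produces $e_\perp$. These modes are missing from the one-dimensional effective Hamiltonians in \cite{FG,Gh}, which are therefore not the right models at this order.

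As in \cite{BS}, we first construct an approximate ground state whose field is close to one classical minimizer, and then compare with a quadratic Hamiltonian. Our construction is different. It rests on Gaussian inequalities whose constants do not depend on the number of phonon modes, and it needs no ultraviolet cutoff.

\medskip

The paper is organized as follows. Section \ref{sec:lll} reduces both models to the lowest Landau level, and Section \ref{sec:oned} treats the one-dimensional functional. In Section \ref{sec:pekar} we bound the Coulomb energy and prove Theorem \ref{thm:c}. In Section \ref{sec:fock} we deduce Theorem \ref{thm:q} from Proposition \ref{pro:main}, which provides the approximate ground state and is proved in Section \ref{sec:main}.

\medskip

\emph{Notation.} Throughout, $B$ is large and $\ell=\ln\lambda$. Positive constants $c,C$ depend only on $\alpha$. We write $\av X$ for the expectation of $X$ in the vector under consideration, and $\hat\rho(p)=\int e^{-ipy}\rho(y)\,dy$.

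\section{Reduction to the lowest Landau level}\label{sec:lll}

Let $\mathfrak K$ be the real Hilbert space of all $\xi\in L^2(\R^3)$ with $\xi(-k)=\overline{\xi(k)}$. An orthonormal basis $(\varphi_j)$ of $\mathfrak K$ is also one of $L^2(\R^3)$. Let $a_j$ annihilate $\varphi_j$ and put $q_j=a_j+a_j^*$. The interaction in \eqref{eq:ham} equals $\sum_jV_jq_j$, with the real potentials $V_j=\frac{\sqrt\alpha}{2\pi}\int\varphi_j(k)|k|^{-1}e^{ik\cdot x}dk$. We control such sums by a bound of the type used in \cite{FSc}.

\begin{lemma}\label{lem:form}
Let $V_j$ be symmetric and $S,S'$ positive operators on the electron space with $\sum_jV_jS^{-1}V_j\le S'$. Then $\mathfrak a=\sum_jV_ja_j$ satisfies
$$
|(\Psi',\mathfrak a\Psi)|\le\min\Big\{\|S'^{1/2}\Psi'\|\,\|(S\N)^{1/2}\Psi\|,\ \|(S'(\N+1))^{1/2}\Psi'\|\,\|S^{1/2}\Psi\|\Big\}.
$$
\end{lemma}

\begin{proof}
The first bound is the Schwarz inequality for $\sum_j(S^{-1/2}V_j\Psi',S^{1/2}a_j\Psi)$. For the second, apply the first to the $(k-1)$-phonon component of $\Psi'$ and the $k$-phonon component of $\Psi$, and sum over $k$.
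\end{proof}

We identify the lowest Landau level, with projection $P_0$, with $\ell^2(\mathbb N_0)$. Let $g_m$ be the angular momentum basis, $b$ the lowering operator, $\mm=b^*b$, and $D(\zeta)=e^{\zeta b^*-\bar\zeta b}$. We always write $s=|\zeta|^2$. With $\zeta=i(k_1+ik_2)/\sqrt{2B}$ one has the standard formulas
$$
P_0e^{i(k_1x_1+k_2x_2)}P_0=e^{-s/2}D(\zeta),\qquad D(\zeta)g_0=e^{-s/2}\sum_m\frac{\zeta^m}{\sqrt{m!}}\,g_m .
$$
The average of $D(\zeta)$ over $\arg\zeta$ is $e^{-s/2}L_\mm(s)$, where $L_m$ is the Laguerre polynomial.

Now rescale by $y=\lambda x_3$ and $p=k_3/\lambda$, and regard $\mathfrak K$ as a subspace of $L^2(\C\times\R,d\sigma)$ with $d\sigma=\frac{d^2\zeta}\pi\frac{dp}{2\pi}$. The restriction of $\mathfrak h-B$ to the lowest Landau level becomes
$$
H=\lambda^2\pp^2+\sum_jV_jq_j+\N\qquad\text{in}\quad\mathcal H\otimes\mathcal F,\quad\mathcal H=\ell^2(\mathbb N_0)\otimes L^2(\R),
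$$
where now $V_j=V(\varphi_j)$ and
$$
V(\xi)=\int v\,\xi\,D(\zeta)e^{ipy}\,d\sigma,\qquad v(\zeta,p)^2=\frac{\alpha\lambda}2\,\frac{e^{-s}}{s+\eps p^2},\qquad\eps=\frac{\lambda^2}{2B}=\frac12e^{\nu-4\lambda/\alpha}.
$$
Note that $\eps$ is exponentially small in $\lambda$. For $\psi\in H^1(\R;\ell^2)$ define $w(\psi)\in\mathfrak K$ by $(w(\psi),\xi)=(\psi,V(\xi)\psi)$, and let
$$
\E[\psi]=\lambda^2\|\psi'\|^2-\|w(\psi)\|^2,\qquad\EE^\cl=\inf_{\|\psi\|=1}\E[\psi],\qquad\EE^\q=\inf\spec H .
$$
Then $\EE^\cl$ is the infimum of $H$ over product states, and $\EE^\q\le\EE^\cl\le0$.

By Parseval's identity, for any operator $R$ on $\mathcal H$,
\begin{equation}\label{eq:parseval}
\sum_j\|RV_j\psi\|^2=\int v^2\,\|RD(\zeta)e^{ipy}\psi\|^2\,d\sigma .
\end{equation}
Moreover,
\begin{equation}\label{eq:G}
G(p):=\int v^2\,\frac{d^2\zeta}\pi\le\frac{\alpha\lambda}2\ln\Big(1+\frac1{\eps p^2}\Big)\le C\lambda\Big(\lambda+\ln_+\frac1{|p|}\Big).
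\end{equation}
Consequently,
\begin{equation}\label{eq:crude}
\sum_jV_j(\lambda^2\pp^2+\mu)^{-1}V_j\le C\lambda\mu^{-1/2}\qquad\text{for }\mu\ge1 .
\end{equation}
Taking for $\mu$ a large multiple of $\lambda^2$ and using Lemma \ref{lem:form}, we get
\begin{equation}\label{eq:apriori}
\pm\sum_jV_jq_j\le\tfrac12(\lambda^2\pp^2+\N)+C\lambda^2,\qquad\text{hence}\qquad\lambda^2\pp^2+\N\le2H+C\lambda^2 .
\end{equation}

For $z=(z_\perp,z_3)\in\C\times\R$ let $U_z=D(z_\perp)e^{-iz_3\pp}$, and write $X_z=U_zXU_z^*$ for operators $X$ on $\mathcal H$. We have $U_zV(\xi)U_z^*=V(O_z\xi)$, where $O_z$ is the orthogonal map of $\mathfrak K$ given by multiplication with a plane wave. Hence $\E$ is invariant under $U_z$, and $H$ commutes with $U_z\otimes\Gamma(O_z)$, where $\Gamma$ denotes second quantization.

\begin{lemma}\label{lem:lll}
For $\#\in\{\q,\cl\}$ we have $0\le B+\EE^\#-E_B^\#\le C\lambda^2B^{-1/2}$.
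\end{lemma}

\begin{proof}
The first inequality is the variational principle. For the second we work with the three-dimensional $V_j$ and $S=h_B+B$. The operator $\sum_jV_jS^{-1}V_j$ has the kernel $\frac\alpha2|x-x'|^{-1}S^{-1}(x,x')$. By the diamagnetic inequality, $|S^{-1}(x,x')|\le e^{-\sqrt B|x-x'|}/(4\pi|x-x'|)$. So Lemma \ref{lem:form} applies with $S'=\alpha/(2\sqrt B)$.

Let $P=1(h_B\le2B)$ and $P'=1-P$. Then $P\le P_0$, $SP\le3B$, and $BP'\le SP'\le3(h_B-B)P'$. Let $\Psi$ be normalized. We use the second bound of Lemma \ref{lem:form} for $(\Psi,\mathfrak aP'\Psi)$ and the first for $(P'\Psi,\mathfrak aP\Psi)$. This gives
$$
|(\Psi,\mathfrak a\Psi)-(P\Psi,\mathfrak aP\Psi)|\le CB^{-1/4}\|(\N+1)^{1/2}\Psi\|\,\|(h_B-B)^{1/2}P'\Psi\| .
$$
We absorb the last factor in the kinetic energy of $P'\Psi$, and then $CB^{-1/2}\N$ on $P'\Psi$ in its field energy. With \eqref{eq:apriori} we obtain
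\begin{align*}
(\Psi,\mathfrak h\Psi)-B&\ge(P\Psi,(H-CB^{-1/2}\N)P\Psi)-CB^{-1/2}\\
&\ge(1-CB^{-1/2})(P\Psi,HP\Psi)-C\lambda^2B^{-1/2}.
\end{align*}
Since $\EE^\#\le0$, and since $P\Psi$ is a product state whenever $\Psi$ is, the claim follows.
\end{proof}

\section{The one-dimensional functional}\label{sec:oned}

The operator $h=(\partial_y+\tanh y)^*(\partial_y+\tanh y)$ has spectrum $\{0\}\cup[1,\infty)$. With $Q_0=1-Q_1$ denoting the projection onto $f_0$,
\begin{equation}\label{eq:h}
h\ge Q_1,\qquad h+2\ge\pp^2+1,\qquad h^{-1}Q_1\le3(\pp^2+1)^{-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:HS}
\|h^{-1/2}Q_1e^{ipy}f_0\|^2\le C(1+p^2)^{-1},
\end{equation}
so $K$ is trace class. Next, $\|\rho_0\|^2=\frac13$ and $\hat\rho_0(p)=\frac{\pi p/2}{\sinh(\pi p/2)}$. Differentiating the identity $\int_0^\infty x^a\sinh^{-2}x\,dx=2^{1-a}\Gamma(a+1)\zeta_{\rm R}(a)$ at $a=2$ shows that our choice of $\nu$ is equivalent to
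\begin{equation}\label{eq:orth}
(\rho_0,\omega)=\int\Lambda(p)\,\hat\rho_0(p)^2\,\frac{dp}{2\pi}=0 .
\end{equation}
The function $\omega$ is real, even, bounded and square integrable.

We need a stable, vector-valued form of the inequality of Sz.-Nagy \cite{Na}. The proof starts from the familiar completion of a square.

\begin{lemma}\label{lem:oned}
Let $\psi\in H^1(\R;\ell^2)$ be normalized, let $\rho(y)=\|\psi(y)\|_{\ell^2}^2$, and assume that $\int_0^\infty\rho=\frac12$. Then
$$
\|\psi'\|^2-2\|\rho\|^2+\tfrac13=(\psi,h\psi)-2\|\rho-\rho_0\|^2\ge\tfrac1{25}(\psi,h\psi).
$$
\end{lemma}

\begin{proof}
The identity follows by expanding the square. Let $F(y)=\int_0^y\rho$ and $\phi=\psi'+2F\psi$. Since $F(\pm\infty)=\pm\frac12$, an integration by parts shows that the left side equals $\|\phi\|^2$. The function $R=F'+2F^2-\frac12$ vanishes at infinity and has derivative $2\re(\psi,\phi)_{\ell^2}$. Thus $|R|\le2\|\phi\|$.

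The difference $\Delta=F-\frac12\tanh$ vanishes at $0$ and solves $\Delta'+(2F+\tanh)\Delta=R$. As $yF(y)\geq0$,
$$
|\Delta(y)|\le\|R\|_\infty\int_0^{|y|}\frac{\cosh t}{\cosh y}\,dt\le2\|\phi\| .
$$
Therefore $(\psi,h\psi)^{1/2}=\|\phi-2\Delta\psi\|\le5\|\phi\|$.
\end{proof}

\begin{corollary}\label{cor:K}
We have $0\le K\le1$, and $K\le\frac{24}{25}$ on even functions. Moreover,
\begin{equation}\label{eq:ecl}
\min\big\{(u,hu)-8\|f_0u\|^2+2\alpha(\omega f_0,u):\ u\in H^1(\R)\text{ real},\ u\perp f_0\big\}=\alpha^2e_{\rm cl}.
\end{equation}
\end{corollary}

\begin{proof}
By translation invariance, the left side in Lemma \ref{lem:oned} is nonnegative for every normalized $\psi$. Insert $(1-t^2\|u\|^2)^{1/2}f_0+tu$ and let $t\to0$. This gives $8\|f_0u\|^2\le(u,hu)$, and the lemma yields the extra factor $\frac{24}{25}$ if $u$ is even. Now $K=RR^*$ with $R=\sqrt8f_0h^{-1/2}Q_1$, which commutes with reflection. The bounds on $K$ follow. With $u=h^{-1/2}\tilde u$ the functional in \eqref{eq:ecl} is $(\tilde u,(1-R^*R)\tilde u)+2\alpha8^{-1/2}(R^*\omega,\tilde u)$. The odd part of $\tilde u$ contributes a nonnegative amount, and we complete the square in the even part.
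\end{proof}

\section{Proof of Theorem \ref{thm:c}}\label{sec:pekar}

\subsection{Bounds on the Coulomb energy}
For $m\ge0$ define $N_m(p)>0$ by
$$
N_m(p)^2=\int v^2\,\frac{e^{-s}s^m}{m!}\,\frac{d^2\zeta}\pi=\frac{\alpha\lambda}2\int_0^\infty\frac{e^{-2s}s^m}{m!\,(s+\eps p^2)}\,ds .
$$
Since $\int_0^\infty e^{-s}(s+x)^{-1}ds=-\ln x-\gamma_{\rm E}+O(\ln(1+\sqrt x))$ for all $x>0$, the definition of $\lambda$ gives
\begin{equation}\label{eq:N0}
N_0(p)^2=2\lambda^2-\frac{\alpha\lambda}2\Lambda(p)+O\big(\lambda\ln(1+\sqrt\eps|p|)\big).
\end{equation}
Let $f\in H^1(\R)$ be normalized and $\rho=|f|^2$. Then $\|w(g_0\otimes f)\|^2=\int N_0^2|\hat\rho|^2\frac{dp}{2\pi}$ and $\int|p||\hat\rho|^2dp\le C\|\rho\|\|\rho'\|\le C\|f'\|^2$. Together with \eqref{eq:orth} and \eqref{eq:N0} this yields
\begin{equation}\label{eq:coulomb}
\|w(g_0\otimes f)\|^2=2\lambda^2\|\rho\|^2-\alpha\lambda(\omega,\rho-\rho_0)-\frac{\alpha\lambda}2\big(\rho-\rho_0,\Lambda(\pp)(\rho-\rho_0)\big)+O(\lambda\sqrt\eps\|f'\|^2).
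\end{equation}

For general states we decompose according to the relative angular momentum, as in \cite{Ha}. On $\ell^2\otimes\ell^2$ let $\mathsf n=\frac12(b_1-b_2)^*(b_1-b_2)$, and let $\Pi$ be the projection onto $\ker\mathsf n$. With $\mathsf k_t$ the kernel of $e^{-t\pp^2}$, put
$$
\mathcal D(\Theta)=\int_0^\infty\frac{dt}{(t+2)^2}\iint\mathsf k_{\eps t}(y-y')\,\|(1-\Pi)\Theta(y,y')\|^2\,dy\,dy' .
$$

\begin{lemma}\label{lem:twobody}
Let $\psi\in H^1(\R;\ell^2)$ and $f(y)=\|\psi(y)\|_{\ell^2}$. Then
$$
\|w(\psi)\|^2\le\|w(g_0\otimes f)\|^2-\alpha\lambda\,\mathcal D(\psi\otimes\psi).
$$
\end{lemma}

\begin{proof}
Writing $(s+\eps p^2)^{-1}=\int_0^\infty e^{-t(s+\eps p^2)}dt$, we find
$$
\|w(\psi)\|^2=\frac{\alpha\lambda}2\int_0^\infty dt\iint\mathsf k_{\eps t}(y-y')\big(\psi(y)\otimes\psi(y'),I_t\,\psi(y)\otimes\psi(y')\big)\,dy\,dy'
$$
with $I_t=\int e^{-(1+t)s}D(\zeta)\otimes D(-\zeta)\frac{d^2\zeta}\pi$. The operator $D(\zeta)\otimes D(-\zeta)$ displaces the mode $(b_1-b_2)/\sqrt2$ by $\sqrt2\zeta$. Hence
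$$
I_t=\int_0^\infty e^{-(2+t)s}L_{\mathsf n}(2s)\,ds=\frac1{t+2}\Big(\frac t{t+2}\Big)^{\mathsf n}\le\frac1{t+2}-\frac{2(1-\Pi)}{(t+2)^2},
$$
with equality on $g_0\otimes g_0$.
\end{proof}

Write $g^\zeta=D(\zeta)g_0$. The next lemma is a stable form of an inequality of Carlen \cite{Ca}. More general results are proved in \cite{FNT}, but our case has a short proof.

\begin{lemma}\label{lem:coh}
If $g\in\ell^2$ is normalized and $t=\max_\zeta|(g^\zeta,g)|^2$, then $\|(1-\Pi)g\otimes g\|^2\ge c(1-t)$.
\end{lemma}

\begin{proof}
We have $\|\Pi g\otimes g\|^2=\frac2\pi\int|(g^\zeta,g)|^4d^2\zeta\le2t$, which settles the case $t\le\frac25$. Let $t>\frac25$. Since $\Pi$ commutes with $D(\zeta)\otimes D(\zeta)$, we may assume that the maximum is attained at $\zeta=0$. Then $|(g_0,g)|^2=t$, and $(g_1,g)=0$ by stationarity.

Let $\Pi'$ project onto the span of the vectors $2^{-1/2}(g_m\otimes g_0+g_0\otimes g_m)$ with $m\ge2$. Then $\|\Pi'g\otimes g\|^2=2t(1-t)$. The vectors $u_m=2^{-m/2}\sum_j\binom mj^{1/2}g_j\otimes g_{m-j}$ form an orthonormal basis of $\ker\mathsf n$. Their images $\Pi'u_m$ are orthogonal, vanish for $m\le1$, and have squared norm $2^{1-m}\le\frac12$ for $m\ge2$. Since $|(u_0,g\otimes g)|^2=t^2$, we get $\|\Pi'\Pi g\otimes g\|^2\le\frac12(1-t^2)$. Thus
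$$
\|(1-\Pi)g\otimes g\|\ge\sqrt{1-t}\,\Big(\sqrt{2t}-\sqrt{(1+t)/2}\Big),
$$
and the last factor is bounded away from zero for $t\ge\frac25$.
\end{proof}

We introduce the operators $T^\circ=\lambda^2h+\lambda1(\mm\ge1)$ and $W=\mm+y^2$.

\begin{proposition}\label{pro:stab}
For every normalized $\psi\in H^1(\R;\ell^2)$ there is a $z$ with $|z|^2\le2+2(\psi,W\psi)$ such that
$$
\E[\psi]+\frac{\lambda^2}3\ge c\,(\psi,T^\circ_z\psi)-C .
$$
One can take for $z_3$ any median of $\rho=\|\psi(\cdot)\|_{\ell^2}^2$.
\end{proposition}

\begin{proof}
A median satisfies $z_3^2\le2\av{y^2}$. We translate it to the origin and write $\psi=g\otimes f_0+\eta$ with $Q_0\eta=0$. Put $I=(\psi,h\psi)$. By \eqref{eq:h},
$$
\|\eta\|^2+\|\eta\|_\infty^2\le CI,\qquad\|\psi'\|^2\le I+1,\qquad\|\rho-\rho_0\|_1\le4\|\eta\|\le C\sqrt I .
$$
The function $\omega$ is bounded and the negative part of $\Lambda$ is integrable. So Lemmas \ref{lem:oned} and \ref{lem:twobody} and \eqref{eq:coulomb} give
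$$
\E[\psi]+\frac{\lambda^2}3\ge\frac{\lambda^2I}{25}-C\lambda(\sqrt I+I)-1+\alpha\lambda\,\mathcal D(\psi\otimes\psi).
$$
Now $\sqrt{\mathcal D}$ is a seminorm, and both $\mathcal D(\eta\otimes\psi)$ and $\mathcal D((g\otimes f_0)\otimes\eta)$ are at most $\|\eta\|_\infty^2$. Also $\iint\mathsf k_{\eps t}(y-y')\rho_0(y)\rho_0(y')\,dy\,dy'\ge c$ for $t\le1$. Therefore Lemma \ref{lem:coh}, together with $\|g\|^2=1-\|\eta\|^2$, provides a $z_\perp$ with
$$
\mathcal D(\psi\otimes\psi)\ge c\|(1-\Pi)g\otimes g\|^2-CI\ge c\av{1(\mm_z\ge1)}-CI .
$$
This proves the inequality.

It remains to bound $z_\perp$. If $\av{1(\mm_z\ge1)}\ge\frac12$, we may replace $z_\perp$ by $0$ at the price of halving $c$. Otherwise, $bg^{z_\perp}=z_\perp g^{z_\perp}$ implies $\frac12|z_\perp|^2\le|z_\perp|^2\av{1(\mm_z=0)}\le\|b^*\psi\|^2=\av\mm+1$.
\end{proof}

\subsection{The energy asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:c}]
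By Lemma \ref{lem:twobody} and $\|f'\|\le\|\psi'\|$, it suffices to minimize $\E$ over $\psi=g_0\otimes f$ with $f\ge0$ having median $0$. By \eqref{eq:coulomb}, $\E[g_0\otimes f_0]\le-\lambda^2/3+1$. So Proposition \ref{pro:stab} allows us to assume that $(f,hf)\le C\lambda^{-2}$. Then
$$
f=(1-\lambda^{-2}\|u\|^2)^{1/2}f_0+\lambda^{-1}u,\qquad u\perp f_0,\quad\|u\|_{H^1}\le C .
$$
For any real $f$ of this form, $\rho-\rho_0=2\lambda^{-1}f_0u+O(\lambda^{-2})$ in $L^1\cap H^1$, and $\Lambda(\pp)$ is a bounded form on this space. Hence \eqref{eq:coulomb} and the identity in Lemma \ref{lem:oned} give
$$
\E[g_0\otimes f]+\frac{\lambda^2}3=(u,hu)-8\|f_0u\|^2+2\alpha(\omega f_0,u)+O(\lambda^{-1}).
$$
By \eqref{eq:ecl} the right side is at least $\alpha^2e_{\rm cl}-C\lambda^{-1}$. The minimizer in \eqref{eq:ecl} yields the matching upper bound. Lemma \ref{lem:lll} completes the proof.
\end{proof}

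\section{The ground state energy of the operator $\mathfrak h$}\label{sec:fock}

Let $\psi_0=g_0\otimes f_0$ and $w_0=w(\psi_0)=v\,e^{-s/2}\hat\rho_0(p)$. The Weyl transformation $a_j\mapsto a_j-(w_0,\varphi_j)$ turns $H+\lambda^2/3$ into
$$
\tilde H=T_{\rm mf}+\sum_j\tilde V_jq_j+\N,\qquad T_{\rm mf}=\lambda^2\pp^2-2V(w_0)+\|w_0\|^2+\frac{\lambda^2}3,
$$
where $\tilde V(\xi)=V(\xi)-(w_0,\xi)$ and $\tilde V_j=\tilde V(\varphi_j)$. Note that $(\psi_0,\tilde V_j\psi_0)=0$. We put
$$
\tilde\EE=\inf\spec\tilde H=\EE^\q+\lambda^2/3\le1,\qquad e_*=\alpha^2e_{\rm cl}+e_\parallel+e_\perp .
$$
Our goal is to show that $\tilde\EE=e_*+O(\lambda^{-1/6})$.

\subsection{The mean-field operator and the fluctuations}
All estimates are made relative to
$$
T=\lambda^2h+\frac{\alpha\lambda}3\theta_\mm ,
$$
where $\theta_0=0$. This operator annihilates $\psi_0$, and $T\ge c\lambda$ on $\psi_0^\perp$. We will use
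\begin{equation}\label{eq:theta}
\theta_m=\int_0^\infty e^{-2s}\,\frac{1-L_m(s)}s\,ds,\qquad\tfrac121(m\ge1)\le\theta_m\le14\,\ell\,1(m\ge1)+\lambda^{-14}m .
\end{equation}
The identity holds because, by $\sum t^mL_m(s)=(1-t)^{-1}e^{-st/(1-t)}$ and Frullani's integral, both sides have the generating function $(1-t)^{-1}\ln\frac{1-t/2}{1-t}$. The upper bound follows from $\theta_m\le1+\ln m$.

In the next two proofs we decompose
\begin{equation}\label{eq:dec}
\psi=t\psi_0+g\otimes f_0+\eta,\qquad g\perp g_0,\quad Q_0\eta=0,
\end{equation}
and use that $(\psi,T\psi)\ge\frac{\alpha\lambda}3(g,\theta_\mm g)+\lambda^2\|\eta\|^2$.

\begin{lemma}\label{lem:mf}
Let $r=\alpha\lambda\,g_0\otimes\omega f_0$. Then $r\perp\psi_0$, $\|T^{-1/2}r\|\le C$, and
$$
\pm\Big(T_{\rm mf}-T-|r\rangle\langle\psi_0|-|\psi_0\rangle\langle r|\Big)\le C\sqrt{\ell/\lambda}\;T+\lambda^{-12}(1+\mm).
$$
\end{lemma}

\begin{proof}
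The claims about $r$ follow from \eqref{eq:orth} and \eqref{eq:h}. On $g_m\otimes L^2(\R)$ the operator $V(w_0)$ is multiplication by
$$
\frac{\alpha\lambda}2\int\hat\rho_0(p)e^{ipy}\int_0^\infty\frac{e^{-2s}L_m(s)}{s+\eps p^2}\,ds\,\frac{dp}{2\pi}.
$$
We have $|1-L_m(s)|\le mse^{s/2}$ and
\begin{equation}\label{eq:elem}
0\le s^{-1}-(s+\eps p^2)^{-1}\le\sqrt\eps\,|p|\,s^{-3/2}.
\end{equation}
With \eqref{eq:N0} and \eqref{eq:theta}, the multiplier therefore equals $2\lambda^2\rho_0-\frac{\alpha\lambda}2(\omega+\theta_m\rho_0)+O(\lambda\sqrt\eps(1+m))$, uniformly in $y$. Since $\|w_0\|^2=\frac23\lambda^2+O(\lambda\sqrt\eps)$, we obtain
$$
T_{\rm mf}=T+\alpha\lambda\,\omega+\alpha\lambda\,\theta_\mm(\rho_0-\tfrac13)+O(\lambda\sqrt\eps(1+\mm)).
$$
Both $\omega$ and $\rho_0-\frac13$ have expectation zero in $f_0$. Thus, for $\psi$ as in \eqref{eq:dec}, the expectation of $\alpha\lambda\omega$ differs from $2\re\bar t(r,\psi)$ by at most $C\lambda(\|g\|\|\eta\|+\|\eta\|^2)\le C\lambda^{-1/2}\av T$. By \eqref{eq:theta}, the expectation of the next term is bounded in absolute value by
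$$
C\lambda\|\theta_\mm^{1/2}\psi\|\|\theta_\mm^{1/2}\eta\|\le C\sqrt{\lambda\av T}\,\Big(\ell\lambda^{-2}\av T+\lambda^{-14}\av\mm\Big)^{1/2}\le C\sqrt{\ell/\lambda}\,\av T+\tfrac12\lambda^{-12}\av\mm .
$$
This proves the lemma.
\end{proof}

One inequality controls the fluctuations on both energy scales, $\lambda$ and $\lambda^2$.

\begin{lemma}\label{lem:key}
For all $\mu>0$,
$$
\sum_j\tilde V_j(T+\mu)^{-1}\tilde V_j\le C\mu^{-1}(T+\mu).
$$
\end{lemma}

\begin{proof}
As in \eqref{eq:parseval}, we have to bound $\int v^2\|(T+\mu)^{-1/2}Y\psi\|^2d\sigma$, where $Y=D(\zeta)e^{ipy}-e^{-s/2}\hat\rho_0(p)$. We insert $Q_1+Q_0$, which commutes with $T$, to the left of $Y$. By \eqref{eq:h} and \eqref{eq:G}, the part with $Q_1$ is at most
$$
C\lambda^{-2}\int G(p)\Big(\big(\psi,((\pp+p)^2+1)^{-1}\psi\big)+\hat\rho_0(p)^2\|\psi\|^2\Big)dp\le C\|\psi\|^2 .
$$

In the part with $Q_0$ we treat the three terms of \eqref{eq:dec} separately. First, $\|Q_0Y\eta\|=\|\int f_0e^{ipy}\eta\,dy\|_{\ell^2}$. This is at most $\|\eta\|$, and by Plancherel's theorem its square has $p$-integral at most $C\|\eta\|^2$. So $\eta$ contributes at most $C\mu^{-1}\lambda^2\|\eta\|^2\le C\mu^{-1}\av T$.

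Next, for any $u\in\ell^2$ we have $Q_0Y(u\otimes f_0)=\hat\rho_0(p)(D(\zeta)-e^{-s/2})u\otimes f_0$. Averaging over $\arg\zeta$ and using \eqref{eq:theta}, we find
\begin{align*}
\int v^2\|Q_0Y(u\otimes f_0)\|^2d\sigma&\le C\lambda\int_0^\infty\frac{e^{-s}}s\big(u,(1+e^{-s}-2e^{-s}L_\mm(s))u\big)\,ds\\
&=C\lambda\,(u,(\ln2+2\theta_\mm)u).
\end{align*}
With $u=g$, this shows that $g\otimes f_0$ contributes at most $C\mu^{-1}\av T$. With $u=tg_0$, the vector $Q_0Y(u\otimes f_0)$ is orthogonal to $\psi_0$, where $T\ge c\lambda$. So $t\psi_0$ contributes at most $C|t|^2$.
\end{proof}

We record three consequences. If $\psi$ is normalized, the Schwarz inequality and the choice $\mu=\av T$ give
\begin{equation}\label{eq:wlip}
\|w(\psi)-w_0\|^2=\sum_j(\psi,\tilde V_j\psi)^2\le C(\psi,T\psi).
\end{equation}
Let $\tilde{\mathfrak a}=\sum_j\tilde V_ja_j$, and let $\Psi_k$ be the $k$-phonon component of $\Psi$. Lemma \ref{lem:form} gives
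$$
|(\Psi_{k-1},\tilde{\mathfrak a}\Psi_k)|\le C\sqrt{k/\mu}\,\|(T+\mu)^{1/2}\Psi_{k-1}\|\,\|(T+\mu)^{1/2}\Psi_k\| .
$$
Taking for $\mu$ a large multiple of $k$, we get
\begin{equation}\label{eq:global}
2\sum_k|(\Psi_{k-1},\tilde{\mathfrak a}\Psi_k)|\le\tfrac14\av T+C\av{\N+1}.
\end{equation}
Taking $\mu=\lambda$, we get
\begin{equation}\label{eq:local}
|(\Psi,\tilde{\mathfrak a}\Psi)|\le C\sqrt{n/\lambda}\,\av T\qquad\text{if $\Psi\in\psi_0^\perp\otimes\mathcal F$ has at most $n$ phonons.}
\end{equation}

\subsection{The quadratic Hamiltonian}
We use the standard localization in the number of particles; see \cite{LS,LNSS}.

\begin{lemma}\label{lem:ims}
Let $\mathfrak q\ge E$ be a quadratic form that changes the phonon number by at most two, and let $n\geq1$. Let $\Psi$ be normalized, with $\av\N\le n/4$ and $\sum_{k\ne k'}|\mathfrak q(\Psi_k,\Psi_{k'})|\le Cn$. Then there is a function $\chi$ with $|\chi|\le\sqrt2$ such that $\Psi'=\chi(\N)\Psi$ is normalized, has at most $n$ phonons, and satisfies
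$$
\mathfrak q[\Psi']-E\le2(\mathfrak q[\Psi]-E)+C/n .
$$
\end{lemma}

\begin{proof}
Fix smooth real functions with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $[0,\frac12]$ and $\chi_1=0$ on $[1,\infty)$. Then
$$
\mathfrak q[\Psi]-\sum_i\mathfrak q[\chi_i(\N/n)\Psi]=\frac12\sum_{i,k,k'}\big(\chi_i(k/n)-\chi_i(k'/n)\big)^2\,\mathfrak q(\Psi_k,\Psi_{k'})=O(1/n).
$$
Moreover $\|\chi_1(\N/n)\Psi\|^2\ge\frac12$. We bound the term with $\chi_2$ from below using $\mathfrak q\ge E$, and normalize the term with $\chi_1$.
\end{proof}

Define a map $J$ from $\operatorname{dom}\N^{1/2}\subset\mathcal F$ to $\psi_0^\perp\otimes\mathcal F$ by
$$
J\Phi=T^{-1/2}r\otimes\Phi+\sum_jT^{-1/2}\tilde V_j\psi_0\otimes q_j\Phi .
$$

\begin{lemma}\label{lem:quad}
For all $\Phi$,
$$
\|(1+\mm)^{1/2}J\Phi\|^2\le C\av{\N+1},\qquad\av\N-\|J\Phi\|^2\ge e_*\|\Phi\|^2-C\lambda^{-1/2}\av{\N+1}.
$$
For every $n\ge C$ there is a normalized $\Phi$ with at most $n$ phonons such that
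$$
\av\N-\|J\Phi\|^2\le e_*+C/n+C\lambda^{-1/2}n .
$$
\end{lemma}

\begin{proof}
For $\xi\in\mathfrak K$ and $m\ge0$ put
$$
\xi_m(y)=\int\frac{v\,e^{-s/2}\zeta^m}{N_m(p)\sqrt{m!}}\;\xi\,e^{ipy}\,d\sigma .
$$
Then $\xi_0$ is real, and the complex linear extension of $\xi\mapsto\xi_m$ is a co-isometry onto $L^2(\R)$. The $g_m$-component of $T^{-1/2}\tilde V(\xi)\psi_0$ equals $\lambda^{-1}h^{-1/2}Q_1f_0N_0(\pp)\xi_0$ for $m=0$. For $m\ge1$ it equals
$$
\big(\tfrac{\alpha\lambda}3\theta_m\big)^{-1/2}(\rho_0,N_m(\pp)\xi_m)\,f_0+\big(\lambda^2h+\tfrac{\alpha\lambda}3\theta_m\big)^{-1/2}Q_1f_0N_m(\pp)\xi_m .
$$
We make three changes in these linear maps of $\xi$, and measure each in the Hilbert--Schmidt norm.
\begin{enumerate}
\item We replace $N_0$ by $\sqrt2\lambda$. By \eqref{eq:N0}, $|N_0(p)-\sqrt2\lambda|\le C(1+|\ln|p||)$. By \eqref{eq:HS}, the squared norm of the change is at most $C\lambda^{-2}$.
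\item For $m\ge1$ we drop the second term. Since $N_m(p)^2\le N_m(0)^2=\frac{\alpha\lambda}2(m2^m)^{-1}$, its squared norm is at most $C2^{-m}\lambda^{-1}$.
\item In the first term we replace $N_m$ by $N_m(0)$. By \eqref{eq:elem}, $|N_m(p)-N_m(0)|^2\le C\lambda\sqrt\eps|p|2^{-m}$. So the squared norm of the change is at most $C2^{-m}\sqrt\eps$.
\end{enumerate}
The resulting components are $\sqrt2h^{-1/2}Q_1f_0\xi_0$ and $\sqrt{3\kappa_m/2}\,(\rho_0,\xi_m)f_0$. Let $J_\infty$ be $J$ with these replacements. For any Hilbert--Schmidt map $R$ one has $\|\sum_jR\varphi_j\otimes q_j\Phi\|^2\le4\|R\|_{\rm HS}^2\av{\N+1}$. This gives the first bound of the lemma, the same bound for $J_\infty$, and
\begin{equation}\label{eq:JJ}
\big|\|J\Phi\|^2-\|J_\infty\Phi\|^2\big|\le C\lambda^{-1/2}\av{\N+1}.
\end{equation}

The $q_j$ commute, and $T^{-1/2}r=\alpha g_0\otimes h^{-1/2}\omega f_0$. Hence $J_\infty^*J_\infty$ is the following function, evaluated at $\xi=\sum_jq_j\varphi_j$:
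$$
\frac14\Big(\xi_0+\frac{\alpha\omega}{\sqrt2},\,K\Big(\xi_0+\frac{\alpha\omega}{\sqrt2}\Big)\Big)+\sum_{m\ge1}\frac{\kappa_m}4(x_m^2+x_m'^2),\qquad x_m+ix_m'=\sqrt6\,(\rho_0,\xi_m).
$$
On $\mathfrak K$, the linear form $\sqrt3(\rho_0,\xi_m)$ and its complex conjugate are given by unit vectors with angular dependence $e^{im\arg\zeta}$ and $e^{-im\arg\zeta}$, respectively. Therefore the $x_m$, the $x_m'$ and the coordinates of $\xi_0$ in a real eigenbasis of $K$ are orthonormal coordinates. Thus $\mathfrak b=\N-J_\infty^*J_\infty$ is a sum of decoupled oscillators.

For a single mode and $\delta\ge0$,
$$
\inf\spec\Big((1+\delta)a^*a-\frac\kappa4(a+a^*+t)^2\Big)=-\frac{\kappa/2}{1+\sqrt{1-\kappa/(1+\delta)}}-\frac{t^2\kappa/4}{1-\kappa/(1+\delta)} .
$$
Here $0\le\kappa\le1$, and the last term is absent if $t=0$. By Corollary \ref{cor:K} we may choose the eigenbasis so that $t\ne0$ only for modes with $\kappa\le\frac{24}{25}$. Since $\sum\kappa$ and $\sum t^2$ are finite, summation over the modes gives
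$$
\inf\spec\mathfrak b=e_*,\qquad\inf\spec(\mathfrak b+\delta\N)\le e_*+C\sqrt\delta\quad\text{for }0<\delta\le1 .
$$
With \eqref{eq:JJ} this proves the lower bound. It also provides a normalized $\Phi$ with $\av{\mathfrak b}\le e_*+C\sqrt\delta$ and $\av\N\le C\delta^{-1/2}$. We take for $\sqrt\delta$ a large multiple of $1/n$, apply Lemma \ref{lem:ims} to $\mathfrak b$, and use \eqref{eq:JJ} again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:q}}
The remaining ingredient is an approximate ground state that breaks the translation symmetry.

\begin{proposition}\label{pro:main}
There is a normalized $\Psi$ such that
$$
\av{\tilde H}\le\tilde\EE+C\ell\lambda^{-1/5},\qquad\av\N\le C\ell\lambda^{1/5},\qquad\av\mm\le C\lambda^{10}.
$$
\end{proposition}

We postpone its proof to Section \ref{sec:main} and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm:q}]
Let $n$ be a large fixed multiple of $\ell\lambda^{1/5}$, and put $\delta=\sqrt{n/\lambda}$. Suppose that $\Psi=\psi_0\otimes\Phi+\Psi^\perp$, with $\Psi^\perp\in\psi_0^\perp\otimes\mathcal F$, has at most $n+1$ phonons and satisfies $\av{1+\mm}\le C\lambda^{10}$. Lemma \ref{lem:mf} and \eqref{eq:local} give
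\begin{equation}\label{eq:expand}
\begin{split}
(\Psi,\tilde H\Psi)={}&(\Phi,\N\Phi)+(\Psi^\perp,(T+\N)\Psi^\perp)+2\re(T^{1/2}\Psi^\perp,J\Phi)\\
&+O\big(\delta\|T^{1/2}\Psi^\perp\|^2+\lambda^{-2}\big).
\end{split}
\end{equation}

\emph{Upper bound.} Take $\Phi$ from Lemma \ref{lem:quad} and $\Psi^\perp=-T^{-1/2}J\Phi$. Then $\|T^{1/2}\Psi^\perp\|^2\le Cn$ and $\|(1+\mm)^{1/2}\Psi^\perp\|^2\le Cn/\lambda$. In particular, $\|\Psi\|^2=1+O(n/\lambda)$ and $(\Psi^\perp,\N\Psi^\perp)\le Cn^2/\lambda$. So \eqref{eq:expand} yields $\tilde\EE\le e_*+C/n+C\delta n$.

\emph{Lower bound.} Start from the state in Proposition \ref{pro:main}. By Lemma \ref{lem:mf}, $T_{\rm mf}\ge\frac12T-C-\lambda^{-12}\mm$. Together with \eqref{eq:global} and $\tilde\EE\le1$, this shows that $\av T\le Cn$. Using \eqref{eq:global} once more, we see that Lemma \ref{lem:ims} applies to $\tilde H$. It produces a normalized $\Psi$ with at most $n$ phonons, with $\av\mm\le C\lambda^{10}$, and with $\av{\tilde H}\le\tilde\EE+C\ell\lambda^{-1/5}$.

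We insert this state in \eqref{eq:expand}, drop $(\Psi^\perp,\N\Psi^\perp)$, and complete the square in $T^{1/2}\Psi^\perp$. By Lemma \ref{lem:quad}, and since $e_*<0$ and $\|\Phi\|\le1$,
$$
\tilde\EE+C\ell\lambda^{-1/5}\ge(\Phi,\N\Phi)-(1+C\delta)\|J\Phi\|^2-C\lambda^{-2}\ge e_*-C\delta n .
$$

Since $\delta n\le C\ell^{3/2}\lambda^{-1/5}$, we have shown that $|\tilde\EE-e_*|\le C\ell^{3/2}\lambda^{-1/5}\le C\lambda^{-1/6}$. The theorem now follows from Lemma \ref{lem:lll}.
\end{proof}

\section{Proof of Proposition \ref{pro:main}}\label{sec:main}

We first confine the electron, so that only polynomially many positions of the polaron have to be considered. We then show that the field is close to the classical field at one of these positions. Finally we select one position by a partition of unity in the field variables.

Throughout this section,
$$
\tau=\lambda^{-6},\qquad\Z=\{z\in\lambda^{-2}\mathbb Z^3:\ |z|\le\lambda^5\}\subset\C\times\R,\qquad w_z=w(U_z\psi_0)=O_zw_0 .
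$$
Note that $\ln|\Z|\le C\ell$. We put $\tilde V_z(\xi)=V(\xi)-(w_z,\xi)$. By covariance, Lemma \ref{lem:key} and \eqref{eq:wlip} remain true with $T_z,\tilde V_z,w_z$ in place of $T,\tilde V,w_0$.

\subsection{Confinement of the electron}
We average over localizations as in \cite{LT}, now also in the two noncommuting coordinates of the guiding center.

\begin{lemma}\label{lem:confine}
We have $\inf\spec(H+\tau W)\le\EE^\q+C\lambda^{-2}$.
\end{lemma}

\begin{proof}
Write $b=(X_1+iX_2)/\sqrt2$, so that $[X_1,X_2]=i$. Let $R=\lambda^2$, and let $\chi^2$ be the centered Gaussian density on $\R$ with variance $R^2$. For a normalized $\Psi$ with $(\Psi,H\Psi)\le\EE^\q+\lambda^{-2}$ and $t\in\R^3$ put
$$
\Psi_t=\chi(X_2-t_2)\chi(X_1-t_1)\chi(y-t_3)\Psi .
$$
Then $\int\|\Psi_t\|^2dt=1$. For self-adjoint $X$, the map $\mathcal O\mapsto\int\chi(X-t)\mathcal O\chi(X-t)\,dt$ is the average of $e^{iuX}\mathcal Oe^{-iuX}$ over a centered Gaussian $u$ of variance $1/(4R^2)$. Hence $\int(\Psi_t,H\Psi_t)\,dt$ is obtained from $(\Psi,H\Psi)$ by replacing $\pp^2$ by $\pp^2+1/(4R^2)$ and $v$ by $ve^{-s/(4R^2)}$.

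For the coupling function $v(1-e^{-s/(4R^2)})$, the quantity $G$ in \eqref{eq:G} is at most $C\lambda R^{-4}$. By Lemma \ref{lem:form} with $S=\lambda^2(\pp^2+1)$ and by \eqref{eq:apriori}, the energy thus changes by at most $C\lambda^2R^{-2}$.

In the same way, with $z(t)=((t_1+it_2)/\sqrt2,t_3)$,
$$
\int(\Psi_t,W_{z(t)}\Psi_t)\,dt=2R^2+\frac1{8R^2}-\frac12\le2R^2 .
$$
So $\int(\Psi_t,(H+\tau W_{z(t)})\Psi_t)\,dt\le\EE^\q+C\lambda^{-2}$. Each $H+\tau W_z$ is unitarily equivalent to $H+\tau W$, and the claim follows.
\end{proof}

With the confinement, Proposition \ref{pro:stab} takes the following form.

\begin{lemma}\label{lem:net}
For every normalized $\psi\in H^1(\R;\ell^2)$ with $\av W<\infty$ there is a $z\in\Z$ such that
$$
\E[\psi]+\frac{\lambda^2}3+\tau\av W\ge\frac c\ell\av{T_z+\tau W}-C .
$$
\end{lemma}

\begin{proof}
Take $z$ from Proposition \ref{pro:stab}. If $\av W\le\lambda^8$, then $|z|\le C\lambda^4$, and we move $z$ to a nearest point of $\Z$. This changes $T_z^\circ$ by at most $C$ in norm. If $\av W>\lambda^8$, we replace $z$ by $0$. This increases $\av{T^\circ_z}$ by at most $3\lambda^2\le3\tau\av W$. In both cases the left side is at least $c\av{T_z^\circ+\tau W}-C$ for some $z\in\Z$. Finally, \eqref{eq:theta} and $\mm_z\le2\mm+2\lambda^{10}$ give $T_z\le C\ell\,T_z^\circ+\tau W+1$.
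\end{proof}

We choose the basis $(\varphi_j)$ so that finitely many of its elements span a space containing all $w_z$, $z\in\Z$. By \eqref{eq:apriori}, states with finitely many excited modes form a form core for $H+\tau W$. So we can fix a normalized $\Psi$ with
\begin{equation}\label{eq:Psi}
(\Psi,(H+\tau W)\Psi)\le\EE^\q+C\lambda^{-2}
\end{equation}
in which only $\varphi_1,\dots,\varphi_M$ are excited. We take $M$ so large that the span of these modes, which we identify with $\R^M$, contains all $w_z$. No constant below depends on $M$.

We realize the Fock space of these modes as $L^2(\R^M,\gamma)$, where $\gamma$ is the standard Gaussian measure. Then $a_j=\partial_j$, and $q_j$ is the $j$-th coordinate. Put
\begin{align*}
\N_z&=\N+(w_z,q)+\|w_0\|^2=(\nabla+w_z)^*(\nabla+w_z),\\
\N_*&=\N+\min_{z\in\Z}(w_z,q)+\|w_0\|^2 .
\end{align*}
The operator $\N_z$ counts the excitations of the classical field at position $z$.

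\subsection{A random Schr\"odinger operator}
We use the noncommutative Khintchine inequality in the form of \cite{Bu}: if $Y_1,\dots,Y_M$ are self-adjoint operators in the Schatten class of order $2k$, $k\in\mathbb N$, and $\xi$ has law $\gamma$, then
\begin{equation}\label{eq:khin}
\mathbb E\Tr\Big(\sum_j\xi_jY_j\Big)^{2k}\le(2k-1)!!\,\Tr\Big(\sum_jY_j^2\Big)^k .
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $\delta=c_1/\ell$ with a fixed $c_1>0$, let $z\in\Z$, and let $\xi$ have law $\gamma$. Then, with $C$ depending also on $c_1$,
$$
\mathbb E\inf\spec\big(\delta(T_z+\tau W)+\tilde V_z(\xi)\big)\ge-C\ell^2 .
$$
\end{lemma}

\begin{proof}
For $\mu\ge1$ put $S=T_z+\tau W+\mu$, $Y_j=S^{-1/2}\tilde V_z(\varphi_j)S^{-1/2}$ and $\Sigma=\sum_{j\le M}Y_j^2$. Lemma \ref{lem:key} gives $\Sigma\le C_0/\mu$.

By \eqref{eq:h} we have $S\ge\frac12(\pp^2+1)+\tau W$. So \eqref{eq:crude} and $\|w_z\|\le C\lambda$ give $\Sigma\le C\lambda^2S^{-1}$. Since $(\pp^2+1+W)^{-3}$ is trace class, $\Tr\Sigma^3\le C\lambda^6\tau^{-3}=C\lambda^{24}$.

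If the bottom of the spectrum in the lemma is below $-\delta\mu$, then $\|\sum_j\xi_jY_j\|>\delta$. By \eqref{eq:khin} with $k=\lceil\ell\rceil$, this has probability at most
$$
C\lambda^{24}\,\delta^{-2k}(2k)^k(C_0/\mu)^{k-3}\le C\lambda^{-1}\mu^3(\mu_0/\mu)^k,\qquad\mu_0=2e^{25}C_0k\delta^{-2}\le C\ell^3 .
$$
The integral of the right side over $\mu\ge\mu_0$ is at most $C\lambda^{-1}\mu_0^4\le1$. Hence the expectation is at least $-\delta(\mu_0+1)$.
\end{proof}

\subsection{The number of excitations}
For a probability measure $\mathbb P$ on $\R^M$, let $\Ent(\mathbb P)$ be its relative entropy with respect to $\gamma$. We need two inequalities.
\begin{itemize}
\item The logarithmic Sobolev inequality \cite{GrL}: if $\int\Phi^2d\gamma=1$, then $\Ent(\Phi^2\gamma)\le2\int|\nabla\Phi|^2d\gamma$.
\item Talagrand's inequality \cite{Ta}: there is a coupling $(q,\xi)$ of $\mathbb P$ and $\gamma$ with $\mathbb E|q-\xi|^2\le2\Ent(\mathbb P)$.
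\end{itemize}
Their combination is familiar from \cite{OV}. Estimating the error of a mean-field approximation by the expected supremum of a Gaussian process is in the spirit of \cite{El}.

\begin{lemma}\label{lem:number}
The state in \eqref{eq:Psi} satisfies $(\Psi,\N_*\Psi)\le C\ell^3$.
\end{lemma}

\begin{proof}
Write $\Psi(q)=\Phi(q)\psi_q$ with $\Phi(q)=\|\Psi(q)\|_{\mathcal H}$, and let $\mathbb P=\Phi^2\gamma$. Since $|\nabla\Phi|\le\|\nabla\Psi\|_{\mathcal H}$, we have $\Ent(\mathbb P)\le2(\Psi,\N\Psi)$.

Order the set $\Z$, and let $z(q)$ be its first element for which the inequality of Lemma \ref{lem:net} holds for $\psi_q$. Let $p_z$ be the $\mathbb P$-probability that $z(q)=z$, and let $\mathbb P_z$ be $\mathbb P$ conditioned on this event. Then
$$
\sum_zp_z\Ent(\mathbb P_z)=\Ent(\mathbb P)-\sum_zp_z\ln p_z\le2(\Psi,\N\Psi)+\ln|\Z| .
$$
We apply Talagrand's inequality to each $\mathbb P_z$ and mix the couplings with the weights $p_z$. This gives a pair $(q,\xi)$ such that $q$ has law $\mathbb P$, $\xi$ has law $\gamma$ and is \emph{independent of $z=z(q)$}, and
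$$
\tfrac14\mathbb E|q-\xi|^2\le(\Psi,\N\Psi)+\tfrac12\ln|\Z| .
$$

Abbreviate $w=w(\psi_q)$, and let $\av\cdot$ refer to $\psi_q$. For $0<\delta\le\frac12$ we bound the minimum in $\N_*$ by its value at $z(q)$ and obtain
\begin{multline*}
(\Psi,(H+\tau W-\delta\N_*)\Psi)+\tfrac12\ln|\Z|\\
\ge\mathbb E\Big[\av{\lambda^2\pp^2+\tau W}+\frac{1-\delta}4|q-\xi|^2+(w-\delta w_z,q)-\delta\|w_z\|^2\Big].
\end{multline*}
We complete the square in $q-\xi$ and use
$$
\frac{\|w-\delta w_z\|^2}{1-\delta}+\delta\|w_z\|^2=\|w\|^2+\frac\delta{1-\delta}\|w-w_z\|^2 .
$$
By independence, $\mathbb E(w_z,\xi)=0$. So the right side is at least
$$
\mathbb E\Big[\E[\psi_q]+\tau\av W-2\delta\|w-w_z\|^2+(w-w_z,\xi)\Big].
$$
Now take $\delta=c_1/\ell$ with $c_1$ small. By Lemma \ref{lem:net} and \eqref{eq:wlip}, the last expression is at least
$$
-\frac{\lambda^2}3-C+\mathbb E\,\av{\delta(T_z+\tau W)+\tilde V_z(\xi)}\ge-\frac{\lambda^2}3-C\ell^2 .
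$$
In the last step we used Lemma \ref{lem:gauss} and, again, the independence of $\xi$ and $z$. On the other hand, $(\Psi,(H+\tau W)\Psi)\le-\lambda^2/3+C$ by \eqref{eq:Psi}. Thus $\delta(\Psi,\N_*\Psi)\le C\ell^2$.
\end{proof}

\subsection{Breaking the symmetry}

\begin{proof}[Proof of Proposition \ref{pro:main}]
Let $\beta=\lambda^{-1/5}$. We define positive functions $\chi_z$ on $\R^M$, together with a mean and a variance, by
$$
\chi_z(q)^2=\frac{e^{-\beta(w_z,q)}}{\sum_{z'\in\Z}e^{-\beta(w_{z'},q)}},\qquad\bar w=\sum_{z\in\Z}\chi_z^2w_z,\qquad\mathcal V=\sum_{z\in\Z}\chi_z^2\|w_z-\bar w\|^2 .
$$
Then $\sum_z\chi_z^2=1$ and $\nabla\chi_z=-\frac\beta2(w_z-\bar w)\chi_z$. Below, $\av\cdot$ refers to the state $\Psi$ in \eqref{eq:Psi}. The IMS formula gives
\begin{equation}\label{eq:imsq}
\sum_z(\chi_z\Psi,(H+\tau W)\chi_z\Psi)=\av{H+\tau W}+\tfrac{\beta^2}4\av{\mathcal V}.
\end{equation}

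We estimate $\mathcal Y=\sum_z(\chi_z\Psi,\N_z\chi_z\Psi)$ in two ways. First,
$$
(\nabla+w_z)\chi_z\Psi=\chi_z\Big((\nabla+\bar w)\Psi+(1-\tfrac\beta2)(w_z-\bar w)\Psi\Big).
$$
When we square and sum over $z$, the mixed terms cancel. Hence $\mathcal Y\ge(1-\frac\beta2)^2\av{\mathcal V}\ge\frac12\av{\mathcal V}$.

Second, the entropy of the weights $\chi_z^2$ is at most $\ln|\Z|$. This implies
$$
\sum_z\chi_z^2\,(w_z,q)\le\min_z(w_z,q)+\beta^{-1}\ln|\Z| .
$$
By the IMS formula, therefore, $\mathcal Y\le\av{\N_*}+\beta^{-1}\ln|\Z|+\frac{\beta^2}4\av{\mathcal V}$.

These two bounds and Lemma \ref{lem:number} show that $\mathcal Y+\av{\mathcal V}\le C\ell/\beta$. With \eqref{eq:Psi} and \eqref{eq:imsq} we arrive at
$$
\sum_z\big(\chi_z\Psi,(H-\EE^\q+\tau W+\beta^2\N_z)\chi_z\Psi\big)\le C\ell\beta .
$$
The operators $H-\EE^\q$, $W$ and $\N_z$ are nonnegative, and $\sum_z\|\chi_z\Psi\|^2=1$. So there is a $z\in\Z$ such that, in the state $\chi_z\Psi/\|\chi_z\Psi\|$,
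$$
\av H\le\EE^\q+C\ell\beta,\qquad\av{\N_z}\le C\ell/\beta,\qquad\av{\mm_z}\le2\av W+2\lambda^{10}\le C\lambda^{10}.
$$
To this state we apply the inverse of $U_z\otimes\Gamma(O_z)$ and then the Weyl transformation of Section \ref{sec:fock}. This turns $H+\lambda^2/3$, $\N_z$ and $\mm_z$ into $\tilde H$, $\N$ and $\mm$, respectively, and proves the proposition.
\end{proof}

\end{document}
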